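\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}
{\begin{trivlist}\item[]{\sc Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{On the Kurz--Rambau conjectures in opinion dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-6mm}
\begin{center}\small
Keywords: opinion dynamics, bounded confidence, truth seekers, interrupted convergence
\end{center}
\noindent\rule{\textwidth}{0.3mm}

\begin{abstract}
\noindent
Kurz and Rambau showed that truth seekers in the one-dimensional bounded
confidence model converge to the truth with at most one interruption. We
settle the two conjectures with which they close. Let $k$ individuals fail
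to be truth seekers, and let $\beta$ bound the weights from below. In every
normed space there are $O(\beta^{-k})$ interruptions, independently of the
dimension and of the required accuracy. In the Euclidean plane
$\Omega(\beta^{1-\lfloor k/4\rfloor})$ interruptions can occur. If the $k$
individuals may be attracted by the truth from time to time, the worst case
on the line is not $k$, as conjectured. Its order lies between
$\beta^{-\lfloor 2k/3\rfloor}$ and $\beta^{-\lceil 2k/3\rceil}$.
\end{abstract}
\noindent\rule{\textwidth}{0.3mm}

\section{Introduction}

We prove one conjecture of Kurz and Rambau on truth seekers and disprove the
other. Both ask how often individuals who have almost reached the truth can
be drawn away from it again.

In the bounded confidence model \cite{HK02}, each individual repeatedly
averages the opinions that are close to its own. Hegselmann and Krause
\cite{HK06} added \emph{truth seekers}, who are also attracted by a fixed
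value, and conjectured that they converge to it even among \emph{ignorants},
who feel no such attraction. Kurz and Rambau \cite{KR} proved this for real
opinions and time-dependent weights. They observed that the convergence time
cannot be bounded in terms of the parameters, because a distraction may come
arbitrarily late. Their main theorem says that this happens at most once.
They conjectured that $k$ individuals who are attracted by the truth only
part of the time cause at most $k$ interruptions (Conjecture~1 of \cite{KR}),
and that the number of interruptions in $\R^m$ is bounded by a function of
the system and the accuracy (Conjecture~2).

Convergence itself is well understood by now. Chazelle \cite{C11} proved it
in every dimension, with a time bound that involves the bit length of the
starting opinions. Proskurnikov, Calafiore and Cao \cite{PCC} derived it from
averaging inequalities. The closest quantitative results are the bounds on
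the $s$-energy in \cite{C11,C19}; see also \cite{CK}. They apply to arbitrary
sequences of undirected graphs and bound the number of steps with an edge of
length at least $\gamma$ by a power of $\beta^{-1}\log(1/\gamma)$ whose
exponent is linear in the number of individuals. As far as we know, the
number of interruptions has not been studied since \cite{KR}.

We first extend the theorem of Kurz and Rambau to all normed spaces and to
arbitrary part-time attraction. The exponent in our bound counts only the
individuals who are not truth seekers, and the time spent at distance at
least $\gamma$ from the truth is linear in $\log(1/\gamma)$. This part builds
on Chazelle's ideas: Lemma~\ref{lem:rank} is a one-sided form of his twist
inequality \cite{C19}, and the observation that short edges force a union of
cliques is in \cite{C11}.

The other two results depend on the geometry of bounded confidence. In the
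plane, ignorants alone can produce exponentially many interruptions. On the
line, we determine the growth rate for part-time attraction: every three
individuals contribute a factor $\beta^{-2}$. Our examples are nested
counters, as are the lower bounds in \cite{C11,C19}. There, however, the
graphs can be chosen freely, whereas here the opinions dictate them.

\section{Formal problem statement}

Let $X$ be a real normed space, $n\ge2$, $[n]=\{1,\dots,n\}$ and
$\N=\{0,1,\dots\}$.

\begin{definition}
A \emph{system} in $X$ with parameters $\eps,\alpha\in(0,1]$ and
$\beta\in(0,\frac12]$ consists of a truth $h$ and starting opinions $x_i(0)$,
$i\in[n]$, all in a subset of $X$ of diameter at most $1$, together with
weights $\alpha_i(t)\in[0,1]$ and $\beta_{ij}(t)\ge\beta$, where
$\sum_{j=1}^n\beta_{ij}(t)=1$. With
$I_i(t)=\{j:\|x_i(t)-x_j(t)\|\le\eps\}$, the opinions evolve by
\[
 x_i(t+1)=\alpha_i(t)h+(1-\alpha_i(t))\sum_{j\in I_i(t)}w_{ij}(t)x_j(t),
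 \qquad
 w_{ij}(t)=\frac{\beta_{ij}(t)}{\sum_{l\in I_i(t)}\beta_{il}(t)} .
\]
The set of \emph{truth seekers} is
$K=\{i:\alpha_i(t)\ge\alpha\text{ for all }t\}$. We assume $K\neq\emptyset$
and put $k=n-|K|$. An individual with $\alpha_i(t)=0$ for all $t$ is an
\emph{ignorant}. The system is \emph{strict} if everybody outside $K$ is an
ignorant.
\end{definition}

The strict systems in $\R$ are, up to translation, the systems called
WASBOCOS in \cite{KR}. A time $t$ is \emph{$\gamma$-bad} if
$\|x_i(t)-h\|\ge\gamma$ for some $i\in K$. The next notion is from \cite{KR}.

\begin{definition}\label{def:int}
A class of systems with common $n,k,\eps,\alpha,\beta$ is \emph{$r$-fold
interrupted convergent} if for every $\gamma>0$ there are functions
$T^s_1,\dots,T^s_{r+1}\colon\N\to\N$ with the following property. Every
system of the class admits times $T^e_0=0,T^e_1,\dots,T^e_r$ such that no
$\gamma$-bad time lies in
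\[
 \bigcup_{i=1}^r\,[T^s_i(T^e_{i-1}),T^e_i]\ \cup\ [T^s_{r+1}(T^e_r),\infty).
\]
We write $r(X)$ for the least such $r$ for the class of all systems in $X$
with the given parameters, and $r_0(X)$ for the class of strict ones.
\end{definition}

Note that $r$ is not allowed to depend on $\gamma$. The main theorem of
\cite{KR} is $r_0(\R)\le1$, and their Conjecture~1 is $r(\R)\le k$. Their
Conjecture~2 is contained in the following theorem.

\begin{theorem}\label{thm:general}
Let $N=\big\lfloor\frac{15n^2}{\alpha\eps}(1+\frac1\beta)^k\big\rfloor$.
Every system in every normed space satisfies
\begin{equation}\label{eq:total}
 \sum_{t\ge0}\,\max_{i\in K}\|x_i(t)-h\|
 \le\frac1\alpha\Big(1+\frac1\beta\Big)^k .
\end{equation}
Moreover, it has a set $Z$ of at most $N$ times such that
\begin{equation}\label{eq:decay}
 \max_{i\in K}\|x_i(t)-h\|\le(1-\alpha\beta)^{\lfloor (t-s)/2\rfloor}
\end{equation}
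whenever $0\le s\le t$ and $Z\cap[s,t-1]=\emptyset$. Hence $r(X)\le N$, and
for $\gamma\le1$ at most $2(N+1)\big(1+\frac{\ln(1/\gamma)}{\alpha\beta}\big)$
times are $\gamma$-bad.
\end{theorem}

A power of $1/\beta$ with exponent linear in $k$ cannot be avoided, even for
strict systems. Below, $c_k$ and $C_k$ are positive constants that depend
only on $k$.

\begin{theorem}\label{thm:plane}
Let $k\ge8$, $n=k+1$ and $\eps,\alpha,\beta\le c_k$. In the Euclidean plane,
\[
 r_0(\R^2)\ge c_k\,\beta^{\,1-\lfloor k/4\rfloor}.
\]
\end{theorem}

Thus one truth seeker and eight ignorants already allow arbitrarily many
interruptions as $\beta\to0$.

\begin{theorem}\label{thm:line}
For all parameters,
\[
 r(\R)\le C_k\,\frac{n^2}{\alpha\eps}\,\beta^{-\lceil 2k/3\rceil}.
\]
If $k\ge2$, $n=k+1$ and $\eps,\alpha,\beta\le c_k$, then
\[
 r(\R)\ge c_k\,\beta^{-\lfloor 2k/3\rfloor},
\]
even if only weights $\alpha_i(t)\in\{0\}\cup[\alpha,1]$ are admitted.
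\end{theorem}

So Conjecture~1 of \cite{KR} fails for every $k\ge2$. When $3$ divides $k$,
the two bounds have the same order in $\beta$.

\begin{example}
\upshape
Here is the mechanism for $k=2$; Section~\ref{sec:lower} gives the details. A
truth seeker sits at $h=0$, and two individuals $a,c$ sit at $\frac32\eps$.
At a time of our choice, $c$ is attracted by the truth and lands at distance
exactly $\eps$ from $a$. There it distracts the truth seeker, and it returns
by putting almost all weight on $a$. Since $a$ moves only by $O(\beta\eps)$,
this can be repeated on the order of $1/\beta$ times.
\end{example}

\section{The crucial objects}

From now on we translate and rescale so that $h=0$ and the confidence radius
is $1$. All opinions then have norm at most $R=1/\eps\ge1$ at all times. The
\emph{confidence graph} $G(t)$ joins $i$ and $j$ if $j\in I_i(t)$. Every
individual is its own neighbor, and $w_{ij}(t)\ge\beta$ for neighbors. We
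usually omit the argument $t$, mark values at time $t+1$ by a prime, and write
$\Delta z=z'-z$.

\begin{definition}
A \emph{gauge} is a convex function $\varphi$ with
$0\le\varphi(x)\le\|x\|$ and $\varphi(\theta x)=\theta\varphi(x)$ for
$\theta\ge0$. Given a gauge, we call $\varphi(x_i)$ the \emph{value} of $i$
and assign ranks $1,\dots,n$ so that the values are $y_1\ge\dots\ge y_n$.
Gap $j$ is \emph{covered} if an edge of $G$ joins a rank $\le j$ to a rank
$>j$. Let $g_j=y_j-y_{j+1}$ if gap $j$ is covered, and $g_j=0$ otherwise. Put
\[
 p_j=g_1+\dots+g_j,\qquad A_j=R+\sum_{t\ge0}p_j(t),\qquad
 \sigma=\max_{i\in K}\varphi(x_i),
\]
where $p_0=0$ and $A_0=R$.
\end{definition}

We use three simple facts repeatedly. First,
\begin{equation}\label{eq:avg}
 \varphi(x_i')\le(1-\alpha_i)\sum_{j\in I_i}w_{ij}\varphi(x_j).
\end{equation}
Second, all neighbors of an individual of rank $\ge j$ have value at most
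$y_j+p_{j-1}$, because an edge to a rank $l<j$ covers the gaps $l,\dots,j-1$.
Third, a bound for the new values of any $n-j+1$ individuals is a bound for
$y_j'$.

\begin{lemma}\label{lem:rank}
For $1\le j<n$ we have $y_j'\le y_j+p_{j-1}-\beta g_j$. Consequently
$A_j\le(1+1/\beta)A_{j-1}$, and so $A_j\le R(1+1/\beta)^j$.
\end{lemma}
\begin{proof}
Let $M=y_j+p_{j-1}$. All individuals of rank $\ge j$ have new value at most
$M$, which settles the case $g_j=0$. Otherwise an edge joins ranks $u\le j<v$.
It covers the gaps $u,\dots,j$, so the neighbors of rank $u$ also have value
at most $M$. Rank $u$ and all ranks $>j$ have a neighbor of value at most
$y_{j+1}$. By \eqref{eq:avg}, these $n-j+1$ individuals have new value at most
$\beta y_{j+1}+(1-\beta)M\le M-\beta g_j$. Summation over $t$ gives
$\beta\sum_t g_j\le A_{j-1}$.
\end{proof}

Only the first $k$ gaps matter.

\begin{lemma}\label{lem:seekers}
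We have $\sigma'\le(1-\alpha)(\sigma+p_k)$. Consequently
$\sum_t\sigma\le A_k/\alpha$ and $\sum_tp_{n-1}\le2A_k/\alpha$.
\end{lemma}
\begin{proof}
Let $j\le k+1$ be the smallest rank of a truth seeker, so that $\sigma=y_j$.
All neighbors of truth seekers have value at most
$y_j+p_{j-1}\le\sigma+p_k$. Now \eqref{eq:avg} gives the first claim, and
summation gives the second. The third follows from
$p_{n-1}\le p_k+y_{k+1}\le p_k+\sigma$.
\end{proof}

\section{Proof of the upper bounds}

Call a time $t$ \emph{calm} if $G(t)$ is a disjoint union of cliques and
$G(t+1)=G(t)$. We replace $X$ by the span of the starting opinions, which has
dimension $d\le n$. By Auerbach's lemma there are linear functionals
$f_1,\dots,f_d$ of norm $1$ with $\|x\|\le\sum_l|f_l(x)|$. Their positive and
negative parts $f_l^\pm$ are gauges. For $X=\R$ these are $x^+$ and $x^-$.

\begin{lemma}\label{lem:calm}
If $A\ge R$ bounds $A_k$ for all the gauges $f_l^\pm$, then at most
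$15n^2A/\alpha$ times are not calm.
\end{lemma}
\begin{proof}
Let $\lambda(t)$ be the length of a longest edge of $G(t)$. For any gauge, the
values at the ends of an edge differ by at most $p_{n-1}$. Adding over the
$2d$ gauges and using Lemma~\ref{lem:seekers}, we get
$\Lambda:=\sum_t\lambda(t)\le4nA/\alpha$.

Let $\bar x_i=\sum_{j\in I_i}w_{ij}x_j$. Then $\|\bar x_i-x_i\|\le\lambda$.
Since $x_i'=(1-\alpha_i)\bar x_i$,
\[
 \|x_i'-\bar x_i\|=\|\bar x_i\|-\|x_i'\|\le\|x_i\|-\|x_i'\|+\lambda .
\]
Hence $\sum_t\|\Delta x_i\|\le R+2\Lambda$ for each $i$.

If $t$ is not calm, then two non-neighbors have a common neighbor, or an edge
disappears, or an edge appears. In each case the triangle inequality gives
\[
 1<2\lambda(t)+\lambda(t+1)+\sum_i\|\Delta x_i(t)\| .
\]
The number of such times is therefore at most
$3\Lambda+n(R+2\Lambda)\le(13n+8n^2)A/\alpha\le15n^2A/\alpha$.
\end{proof}

\begin{proof}(Proof of Theorem~\ref{thm:general}.)
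Lemmas~\ref{lem:rank} and~\ref{lem:seekers} with $\varphi=\|\cdot\|$ give
\eqref{eq:total} after undoing the scaling. Let $Z$ be the set of times that
are not calm. Lemmas~\ref{lem:rank} and~\ref{lem:calm} give $|Z|\le N$.

Suppose that $s,\dots,t-1$ are calm, and let $i\in K$. During this period $i$
belongs to a fixed clique without outside neighbors. The largest norm $M(u)$
of an opinion in this clique is non-increasing in $u$, and
$\|x_i(u+1)\|\le(1-\alpha)M(u)$. All members give weight at least $\beta$ to
$i$. So for $s\le u\le t-2$,
\[
 M(u+2)\le\beta(1-\alpha)M(u)+(1-\beta)M(u)=(1-\alpha\beta)M(u).
\]
This proves \eqref{eq:decay}.

Let $\gamma\le1$ and $W=2\lfloor\ln(1/\gamma)/(\alpha\beta)\rfloor+2$. By
\eqref{eq:decay}, a $\gamma$-bad time is smaller than $W$ or lies in
$[z+1,z+W]$ for some $z\in Z$. This bounds the number of bad times. Finally,
enlarge $Z$ to a set $\{T^e_1<\dots<T^e_N\}$ and take $T^s_i(T)=T+W+1$. This
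shows $r(X)\le N$.
\end{proof}

The proof shows that $r(X)$ is at most any uniform bound on the number of
times that are not calm. To improve this bound on the line, we show that
three consecutive gaps cost only two factors $1/\beta$.

\begin{lemma}\label{lem:three}
Let $X=\R$ and $\varphi(x)=x^+$, and rank the individuals by decreasing
opinion. There is an absolute constant $C$ such that
$A_{j+3}\le C\beta^{-2}A_j$ whenever $j\ge0$ and $j+3<n$.
\end{lemma}
\begin{proof}
For ranks $s,l$ write $s\sim l$ if the two individuals are neighbors at time
$t$. We use $\sim'$ for the ranks and the graph at time $t+1$. If $s\sim l$,
then $|y_s-y_l|\le1$. If $s<l$, $s\not\sim l$ and $y_l>0$, then $y_s-y_l>1$.

Let $\rho_s=y_s-y_l$, where $l$ is the largest rank with $s\sim l$. Then
$g_s\le\rho_s\le1$. The ranks $s,\dots,l$ are all neighbors of $l$, so every
individual of rank $\ge s$ has a neighbor of value at most $y_l$. As in
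Lemma~\ref{lem:rank}, we obtain
\begin{equation}\label{eq:rho}
 y_s'\le y_s+p_{s-1}-\beta\rho_s ,
\end{equation}
and the term $p_{s-1}$ can be dropped if $s-1\not\sim s$. In particular,
\begin{equation}\label{eq:sums}
 \sum_t\rho_s\le A_{s-1}/\beta,\qquad \sum_t|\Delta y_s|\le2A_{s-1}.
\end{equation}

For $s\ge2$ let $\rho_s^*=\rho_s$ if $s-1\not\sim s$, and $\rho_s^*=0$
otherwise. We claim that $z=\min(y_s,y_{s-1}-1)$ satisfies
\[
 z'\le z+p_{s-2}-\beta\rho^*_s .
\]
If $s-1\sim s$, then $z=y_{s-1}-1$, and we apply \eqref{eq:rho} to $s-1$. If
$s-1\not\sim s$ and $y_s>0$, then $z=y_s$ and $y_s'\le y_s-\beta\rho_s$. If
$s-1\not\sim s$ and $y_s=0$, then $y_s'=\rho_s=0$, and we again apply
\eqref{eq:rho} to $s-1$. This proves the claim. Since $-1\le z\le R$, it
follows that
\begin{equation}\label{eq:star}
 \sum_t\rho_s^*\le2A_{s-2}/\beta .
\end{equation}

Now let $a,b,c,d$ denote the ranks $j+1,j+2,j+3,j+4$. We say that a
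non-negative sequence has \emph{order} $e$ if its sum over $t$ is at most an
absolute constant times $\beta^{-e}A_j$. By \eqref{eq:sums} and
\eqref{eq:star},
\[
 \rho_a,\ p_a,\ |\Delta y_b|,\ \rho_b^*\ \text{ have order }1,\qquad
 \rho_b,\ p_b,\ |\Delta y_c|,\ \rho_c^*\ \text{ have order }2 .
\]
It remains to show that $g_c$ has order $2$. Consider a time with $g_c>0$, so
that $c\sim d$. If $b\not\sim c$, then $g_c\le\rho_c^*$. If $y_c'=0$, then
$g_c\le y_c=|\Delta y_c|$. Otherwise $b\sim c$ and $y_c'>0$, and there are
three cases.
\begin{enumerate}
\item[(1)] If $b\not\sim'c$, then
$g_c\le1<y_b'-y_c'\le\rho_b+|\Delta y_b|+|\Delta y_c|$.
\item[(2)] If $a\sim'b\sim'c$ and $a\not\sim'c$, then
$g_c\le1<y_a'-y_c'\le\rho_a'+\rho_b'$.
\item[(3)] In the remaining case $b\sim'c$, and $a\not\sim'b$ or $a\sim'c$.
Hence $y_b'-y_c'\le(\rho_b^*)'+\rho_a'$. At time $t$, every individual of rank
$\ge c$ has a neighbor of value at most $y_d$ and none of value above
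$y_b+p_a$. Thus $y_c'\le y_b+p_a-\beta(y_b-y_d)$, and
\[
 \beta g_c\le y_b-y_c'+p_a\le|\Delta y_b|+(\rho_b^*)'+\rho_a'+p_a .
\]
The right-hand side has order $1$.
\end{enumerate}
So $g_c$ is bounded by a fixed sum of sequences of order $2$.
\end{proof}

\begin{proof}(Proof of the upper bound in Theorem~\ref{thm:line}.)
Write $k=3q+e$ with $0\le e\le2$. Apply Lemma~\ref{lem:three} $q$ times and
Lemma~\ref{lem:rank} $e$ times. This gives $A_k\le C_kR\beta^{-2q-e}$ for the
gauge $x^+$, and by symmetry for $x^-$. Since $2q+e=\lceil2k/3\rceil$,
Lemma~\ref{lem:calm} completes the proof.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

It suffices to produce many bad times, each of which can be postponed at will.

\begin{lemma}\label{lem:delay}
Fix $\gamma>0$. Suppose that for every $F\colon\N\to\N$ a class contains a
system with $\gamma$-bad times $t_1,\dots,t_M$ such that $t_i\ge F(t_{i-1})$
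for $1\le i\le M$, where $t_0=0$. Then the class is not $r$-fold interrupted
convergent for any $r<M$.
\end{lemma}
\begin{proof}
Otherwise take $F(t)=\max\{T^s_i(u):i\le r+1,\ u\le t\}$. If
$T^e_{i-1}\le t_{i-1}$, then $T^s_i(T^e_{i-1})\le t_i$. For $i\le r$ this
forces $T^e_i<t_i$, because $t_i$ is bad. By induction
$T^s_{r+1}(T^e_r)\le t_{r+1}$, although $t_{r+1}$ is bad.
\end{proof}

We specify the weights step by step along the trajectory. If
$n\beta\le\frac12$, every probability vector $(w_{ij})_{j\in I_i}$ with
entries at least $2\beta$ can be realized: put $\beta_{ij}=\beta$ outside
$I_i$ and $\beta_{ij}=(1-\beta(n-|I_i|))w_{ij}$ inside. Let $\mu=4\beta$.

In this section, constants in $O(\cdot)$ depend only on $k$, and
$\eps,\alpha,\beta$ are sufficiently small in terms of $k$. In particular, our
starting opinions and the truth fit into a set of diameter $R$. There is one
truth seeker $S$. All others use $\alpha_i=0$ unless stated otherwise. After a
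construction has ended, the weights are continued arbitrarily within the
class.

\begin{proof}(Proof of the lower bound in Theorem~\ref{thm:line}.)
Write $k=3q+e$ with $0\le e\le2$, and form $q$ triples. If $e=2$, add a pair
as the last group. If $e=1$, put the extra individual at $-2$, where it stays
isolated. Number the groups $1,\dots,L$ and let $u_\ell=3\ell/2$. The truth
seeker starts at $0$ and uses $\alpha_S=1$ unless stated otherwise.

\medskip\noindent\emph{Resting.}
A triple $(a,b,c)$ is \emph{ready} if $x_b=x_c$ and
$0<x_a-x_b\le\mu$. It \emph{rests} if $a$ uses the weights
$(1-2\mu,\mu,\mu)$ on $(a,b,c)$, while $b$ and $c$ use $(1-3\mu,2\mu,\mu)$.
A resting step multiplies $x_a-x_b$ by $\mu$ and makes $x_b=x_c$. Hence a
ready triple stays ready, and $x_a$ loses only $O(\mu^2)$ during a rest of
any length. The pair $(a,c)$ is ready if $x_a=x_c$, and it rests by using
equal weights.

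The \emph{height} of a group is $x_a$. Group $\ell$ starts ready at height
$u_\ell$. Its height will stay in $[u_\ell-0.11,u_\ell]$, so resting groups
see neither each other nor $S$.

\medskip\noindent\emph{Descents.}
A \emph{descent} of the ready triple $\ell$ takes three steps. Groups not
mentioned rest.
\begin{enumerate}
\item[(1)] The triple uses its resting weights, but $c$ takes
$\alpha_c=1/x_b'\in[\alpha,1]$. Thus $c$ lands at $x_b'-1$, a point of
$[u_{\ell-1}+0.38,\,u_{\ell-1}+0.5]$.
\item[(2)] Now $c$ is a neighbor of $b$, but not of $a$. Its only other
neighbors are itself and the members of group $\ell-1$, or $S$ if $\ell=1$.
We let $a$ use $(1-\mu,\mu)$ on $(a,b)$, and $b$ use $(1-2\mu,\mu,\mu)$ on
$(a,b,c)$. Individual $c$ gives weight $\mu$ to every neighbor except $b$.
Then $x_a$ loses $O(\mu^2)$, and $x_b',x_c'$ are within $O(\mu)$ of $x_a'$,
with $x_b'<x_a'$.

If $\ell>1$, the members of group $\ell-1$ give weight $\frac1{10}$ to $c$
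and use $\frac9{10}$ of their resting weights. That group stays ready, and
its height grows by an amount in $[0.03,0.07]$. If $\ell=1$, then $S$ uses
equal weights and $\alpha_S=\frac12$, and moves into $[0.09,0.13]$. This
creates an $\frac{\eps}{20}$-bad time in the original units.
\item[(3)] The triple rests and is ready again. Its height loses $O(\mu^2)$.
The truth seeker is at $0$ after this step.
\end{enumerate}
The pair descends in the same way, except that $c$ lands at $x_a-1$, and in
step~(2) $a$ gives weight $\mu$ to $c$, while $c$ gives weight $\mu$ to every
neighbor except $a$. This costs the pair $O(\mu)$ in height.

\medskip\noindent\emph{Rounds.}
A \emph{round} begins with a rest of any desired length, followed by a descent
of group~$1$. Then, for $\ell=2,\dots,L$ in turn, group $\ell$ descends if the
height of group $\ell-1$ is below $u_{\ell-1}-0.1$. We stop after the first
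round that leaves group $L$ below $u_L-0.1$. A group loses $O(\mu)$ per round,
so the heights stay in the stated intervals.

Let $N_\ell$ be the total number of descents of group $\ell$. A triple $\ell$
loses $O(\mu^2(N_\ell+1))$ in total. For $\ell<L$ it gains at least
$0.03N_{\ell+1}$ and never rises above its initial height. Therefore
$N_{\ell+1}=O(\mu^2(N_\ell+1))$. We cannot stop before $N_L$ is at least a
constant times $\mu^{-2}$ if group $L$ is a triple, or a constant times
$\mu^{-1}$ if it is the pair. Hence we can perform at least
$c_k\beta^{-\lfloor2k/3\rfloor}$ rounds, and Lemma~\ref{lem:delay} applies.
\end{proof}

Ignorants cannot jump towards the truth. In the plane, the truth seeker does
all the traveling instead. It walks along a strip of ignorants and pulls them
back into place.

\begin{proof}(Proof of Theorem~\ref{thm:plane}.)
Let $L=\lfloor k/4\rfloor\ge2$ and $\kappa=10^{-4}L^{-2}$. For $|j|\le2L$
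define the \emph{sites}
\[
 v_j=\big(\tfrac35j,\,-\kappa j^2\big)\ \ (j\text{ even}),\qquad
 v_j=\big(\tfrac35j,\,\tfrac45+\kappa(j-1)^2\big)\ \ (j\text{ odd}).
\]
Then $v_0=0$ and $\|v_1\|=1$, and all other distances between sites exceed
$1$. For $j\ne0$, ignorant $j$ starts at $v_j$. Its \emph{level} is
$\lceil|j|/2\rceil$ and its \emph{error} is $\|x_j-v_j\|$. The remaining
$k-4L$ ignorants stay at $(0,-5)$ and play no role.

\medskip\noindent\emph{Geometry.}
The midpoints $m_{i,j}=(v_i+v_j)/2$ with $j-i\in\{1,2\}$ are called
\emph{stations}. A station \emph{sees} the sites at distance less than $0.99$.
The terms containing $\kappa$ are at most $4\cdot10^{-4}$, and
$0.9^2+0.4^2<0.985^2$. Thus $m_{i,i+1}$ sees $v_{i-1},\dots,v_{i+2}$, as far as
these exist, and $m_{i,i+2}$ sees $v_i,v_{i+1},v_{i+2}$. All other sites are at
distance at least $1.2$ from the station.

For $|i|\le2L-2$, the vectors $v_{i+2}-v_i$, $v_{i-2}-v_i$ and $v_{i+1}-v_i$
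positively span the plane. Indeed, the first two have opposite horizontal
components, their sum is $(0,\mp8\kappa)$, and
$(v_{i+1}-v_i)+\frac12(v_{i-2}-v_i)$ is a non-zero vertical vector of the
opposite sign. So there is $\xi\in(0,1)$, depending only on $k$, such that for
every such $i$ and every $e\in\R^2$,
\begin{equation}\label{eq:span}
 \langle z-v_i,e\rangle\le-2\xi\|e\|
 \quad\text{for some }z\in\{m_{i,i+2},\,m_{i-2,i},\,m_{i,i+1}\}.
\end{equation}
Fix $0<\delta\le\min(10^{-3},\xi/3)$, depending only on $k$, such that all
distances between sites other than $\|v_1-v_0\|$ exceed $1+2\delta$. Put
$\eta=\delta/100$. We shall check below that all errors stay at most $\delta$.
Then no two ignorants on the strip are neighbors.

\medskip\noindent\emph{Walks.}
We say that $S$ is \emph{at} a station if it is within $2\delta$ of it. Its
other neighbors are then exactly the ignorants whose sites the station sees.
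Unless stated otherwise, these give weight $\mu$ to $S$ and so move by at most
$\mu$.

In one step, $S$ can go to any station $m_{i,j}$ for which its present station
sees $v_i$ and $v_j$. If $i,j\ne0$, it gives weight $\mu$ to all other
neighbors, splits the rest equally between $i$ and $j$, and takes
$\alpha_S=\alpha$. If one of the two indices is $0$, it gives the rest to the
other one and takes $\alpha_S=\frac12$. In both cases it lands within
$\delta+O(\alpha+\mu)\le2\delta$ of $m_{i,j}$.

The truth seeker starts at its \emph{home} $m_{0,1}$. Using the stations
$m_{j,j+1}$, it can walk from home to any of the three stations in
\eqref{eq:span} and back in $O(1)$ steps. On the way it meets only ignorants
$j$ with $|j|\le|i|+2$.

\medskip\noindent\emph{Repairs.}
Let ignorant $i$ have level $\ell<L$, and let $e=x_i-v_i$ satisfy
$\|e\|>\eta$. In a \emph{repair} of $i$, the truth seeker walks to the station
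given by \eqref{eq:span}. There $i$ gives it weight $\xi\|e\|$ for one step,
and $S$ walks home. At that step $w=x_S-x_i$ satisfies $\|w\|\le1$ and
$\langle w,e\rangle\le(-2\xi+3\delta)\|e\|\le-\xi\|e\|$. Hence
\[
 \big\|e+\xi\|e\|w\big\|^2\le(1-\xi^2)\|e\|^2 .
\]
The other steps move $i$ by $O(\mu)$ in total, so its error drops by at least
$\theta:=\xi^2\eta/4$. The other ignorants of level at most $\ell+1$ move by
$O(\mu)$, and those of higher level do not move.

\medskip\noindent\emph{Interruptions.}
Suppose that $S$ is at home and all errors are at most $\eta$. An
\emph{interruption} consists of three parts.
\begin{enumerate}
\item[(1)] The truth seeker walks to $m_{1,3}$, where
$\langle x_S-x_1,v_1\rangle\ge0.36-3\delta\ge0.35$. Ignorant $1$ gives it weight
$10\eta$ for one step. Then $S$ walks to $m_{-1,0}$. On its arrival,
$\|x_1\|\ge\langle x_1,v_1\rangle\ge1+2\eta$, and the error of ignorant $1$ is
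at most $12\eta$.
\item[(2)] Now $\|x_S\|\le0.51$. The norm of $(1-\tau)x_1+\tau x_S$ exceeds $1$
for $\tau=\mu$. For $\tau=25\eta$ it is at most $1+12\eta-0.49\cdot25\eta<1$.
So ignorant $1$ can give $S$ a weight in $(\mu,25\eta)$ that makes
$\|x_1'\|=1$ exactly. In the same step, $S$ gives weight $\mu$ to all neighbors
except ignorant $-2$ and takes $\alpha_S<1$ close to $1$. Since
$\langle v_{-2},v_1\rangle\le-0.72$, it lands at a point $z$ with
$\|z\|<\delta$ and $\langle z,x_1'\rangle<0$.
\item[(3)] Every point $sz$ with $0<s\le1$ has distance more than $1$ from all
ignorants. Using $\alpha_S=\frac12$, the truth seeker therefore stays isolated
for as long as we wish, and no ignorant moves. Then it takes $\alpha_S=1$ and
reaches $0$, where ignorant $1$ becomes its neighbor. In one more step it goes
home. This creates an $\frac\eps4$-bad time in the original units.
\end{enumerate}
Throughout, the error of ignorant $1$ is at most $38\eta$. The other ignorants
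of levels $1$ and $2$ move by $O(\mu)$, and the rest do not move.

\medskip\noindent\emph{Rounds.}
A \emph{round} is an interruption followed by repairs, which continue as long
as some ignorant of level below $L$ has error above $\eta$. We stop after the
first round that leaves an error above $\eta$ on level $L$. Each repair lowers
the sum of all errors by at least $\theta-O(\mu)\ge\theta/2$. So a round
contains $O(1)$ repairs, and all errors stay below $38\eta+O(\mu)\le\delta$, as
promised.

Suppose that we stop after $M$ rounds. Let $M_1=O(M)$ be the total number of
interruptions and repairs. For $2\le\ell<L$ let $M_\ell$ be the number of
repairs on levels $\ge\ell$. For $2\le\ell\le L$, the errors on levels
$\ge\ell$ start at $0$ and increase by $O(\mu M_{\ell-1})$ in total, while each
repair on these levels removes at least $\theta$. Hence
$M_\ell=O(\mu M_{\ell-1})$ for $2\le\ell<L$, and the stopping rule gives
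\[
 \eta=O(\mu M_{L-1})=O(\mu^{L-1}M).
\]
So we can perform at least $c_k\beta^{1-L}$ rounds, and Lemma~\ref{lem:delay}
applies.
\end{proof}

\section{Remarks}

Kurz and Rambau also asked for a Lyapunov function that explains the
convergence. Section~3 provides one in every normed space.

\begin{lemma}
For the gauge $\varphi=\|\cdot\|$, the function
\[
 V=\sigma+\frac1\beta\sum_{j=1}^k\Big(1+\frac1\beta\Big)^{k-j}y_j
\]
satisfies $V'\le V-\alpha\max_{i\in K}\|x_i\|$.
\end{lemma}
\begin{proof}
The coefficients $b_j$ of $y_j$ satisfy $\beta b_j=1+\sum_{l>j}b_l$. By
Lemma~\ref{lem:rank}, the sum $\sum_jb_jy_j$ therefore decreases by at least
$p_k$. By Lemma~\ref{lem:seekers}, $\sigma'\le\sigma-\alpha\sigma+p_k$.
\end{proof}

Theorem~\ref{thm:plane} holds in every Euclidean space of dimension at least
$2$, and the lower bound of Theorem~\ref{thm:line} holds in every non-zero
normed space. In both settings the worst-case exponent of $1/\beta$ is thus of
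order $k$. We have found its exact value only on the line, and there a gap of
one remains when $3$ does not divide $k$. For strict systems in the plane it
lies between $\lfloor k/4\rfloor-1$ and $k$. The proof of
Lemma~\ref{lem:three} uses the order of the line, but we expect the resulting
growth rate to be general.

\begin{conjecture}
In every normed space, $r(X)\le C(n,\eps,\alpha)\,\beta^{-2k/3-O(1)}$, with an
absolute constant in the exponent.
\end{conjecture}

Finally, our examples use weights that vary in time, as the model of
\cite{KR} permits. For the original weights $\beta_{ij}=1/n$ and constant
$\alpha_i\in\{0,\alpha\}$ of Hegselmann and Krause, we do not know whether the
number of interruptions in $\R^m$ is polynomial in $n$.

\end{document}
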